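\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}

\numberwithin{equation}{subsection}

\begin{document}

\title{Blocks of Cyclotomic $q$-Schur Algebras of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of the cyclotomic $q$-Schur algebra $S(\mm,n)$ for every rank $\mm=(m_1,\dotsc,m_r)$, over every field and for all parameters. This extends the theorem of Lyle and Mathas, which covers the case when every $m_k\geq n$, and the theorems of Donkin and Cox, which cover the case $r=1$. The result includes the slim cyclotomic $q$-Schur algebras.
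\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $q$-Schur algebra}
The $q$-Schur algebra $S_q(N,n)$ governs the polynomial representations of degree $n$ of quantum $\operatorname{GL}(N)$. Its Weyl modules are indexed by the partitions of $n$ with at most $N$ rows. When $N\geq n$ its blocks are given by the Nakayama rule: two partitions lie in the same block exactly when they have the same core. When $N<n$ this rule fails, and the partitions with a given core can fall into several blocks. The blocks for all $N$ and $n$ were determined by Donkin \cite{Do} for $q=1$ and by Cox \cite{Cox} in the quantum case.

\subsection{The cyclotomic $q$-Schur algebra}
Dipper, James, and Mathas \cite{DJM} introduced a higher level version of the $q$-Schur algebra. The Hecke algebra of the symmetric group is replaced by the Ariki--Koike algebra \cite{AK}, with parameters $q,Q_1,\dotsc,Q_r$, and the rank $N$ is replaced by a tuple $\mm=(m_1,\dotsc,m_r)$. We write $S(\mm,n)$ for the resulting algebra. For $r=1$ it is $S_q(m_1,n)$. For $\mm=(0,\dotsc,0,N)$ it is the slim cyclotomic $q$-Schur algebra studied by Deng, Du, and Yang \cite{DDY}.

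Lyle and Mathas \cite{LM} classified the blocks of the Ariki--Koike algebra, and those of $S(\mm,n)$ when every $m_k\geq n$. Brundan \cite{Br} treated the degenerate cyclotomic Hecke algebras. Mathas points out in \cite[Section 5.2]{Ma} that a classification in large rank does not determine the blocks of the smaller cyclotomic $q$-Schur algebras. To our knowledge the blocks of $S(\mm,n)$ for general $\mm$ have been known only for $r=1$.

There are two difficulties in small rank. First, the method of \cite{LM} reads the blocks off from the Jantzen sum formula, using the linear independence of the Weyl modules in the Grothendieck group. For $r\geq2$ the algebra $S(\mm,n)$ need not be quasihereditary, and this independence fails. For example, if $\mm=(0,1)$, $n=1$, and $Q_1=Q_2$, then its two cell modules are isomorphic. Second, a chain linking two multipartitions is no longer allowed to pass through multipartitions with too many rows.

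\subsection{Results}
Call a parameter $Q_k$ \emph{isolated} if no other $Q_l$ lies in $q^{\Z}Q_k$. In Theorem~\ref{T:main} we prove that two cell modules of $S(\mm,n)$ lie in the same block if and only if they have the same multiset of residues and, for each isolated $Q_k$, their $k$th components lie in the same block of the $q$-Schur algebra of rank $m_k+\dotsb+m_r$. Together with \cite{Do,Cox} this describes the blocks explicitly. There is no restriction on the field or on the parameters; in particular $q=1$ and $Q_k=0$ are allowed.

Thus the extra blocks found by Donkin and Cox persist only at isolated parameters. If there are none, then the Nakayama rule holds in every rank (Corollary~\ref{C:nakayama}).

The first difficulty above is resolved in Proposition~\ref{P:shared}. There we show that when only two parameters are related, the terms of the sum formula cannot cancel on a suitable eigenspace for the Jucys--Murphy elements. The second is resolved in Theorem~\ref{T:abacus}, a connectedness theorem for abacus displays with a prescribed number of beads in each component.

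\subsection{Future directions}
One can attach an endomorphism algebra to an arbitrary set of multicompositions. We treat the sets defined by a rank $\mm$ and do not obtain a closed answer for other sets. It would also be interesting to know whether, in the absence of isolated parameters, the whole center of $S(\mm,n)$ consists of symmetric polynomials in the Jucys--Murphy elements. Corollary~\ref{C:nakayama} proves this for the central idempotents.

\section{The Cyclotomic $q$-Schur Algebra}

\subsection{The Ariki--Koike algebra}
Fix $n,r\geq1$. Let $R$ be a commutative ring with elements $q\in R^{\times}$ and $Q_1,\dotsc,Q_r\in R$. The Ariki--Koike algebra $\HH$ is generated by $T_0,\dotsc,T_{n-1}$, subject to the braid relations of type $B$ and
\[
(T_0-Q_1)\dotsb(T_0-Q_r)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq1).
\]
The Jucys--Murphy elements $L_i=q^{1-i}T_{i-1}\dotsb T_1T_0T_1\dotsb T_{i-1}$ commute with one another. For $i\geq 1$, a polynomial in them which is symmetric in $L_i$ and $L_{i+1}$ commutes with $T_i$.

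A \emph{multipartition} of $n$ is a tuple $\lambda=(\lambda^{(1)},\dotsc,\lambda^{(r)})$ of partitions of total size $n$. We write $\rhd$ for the strict dominance order. The node in row $i$ and column $j$ of $\lambda^{(k)}$ has \emph{content} $j-i$ and \emph{residue} $q^{j-i}Q_k$. Let $\res(\lambda)$ denote the multiset of residues of the nodes of $\lambda$.

\subsection{The algebra $S(\mm,n)$}\label{SS:algebra}
Fix nonnegative integers $\mm=(m_1,\dotsc,m_r)$ with $m_r\geq1$, and set
\[
N_k=m_k+\dotsb+m_r,\qquad N=N_1.
\]
A \emph{weight} is an element $\omega\in\Z_{\geq0}^N$ with sum $n$. Cutting it into pieces of lengths $m_1,\dotsc,m_r$ gives a multicomposition. Let $\Sigma_\omega$ be the corresponding Young subgroup, and put
\[
x_\omega=\sum_{w\in\Sigma_\omega}T_w,\qquad
u_\omega=\prod_{k=2}^{r}\ \prod_{i=1}^{\omega_1+\dotsb+\omega_{N-N_k}}(L_i-Q_k).
\]
The \emph{cyclotomic $q$-Schur algebra} is
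\[
S=S(\mm,n)=\End_{\HH}\Bigl(\bigoplus_\omega u_\omega x_\omega\HH\Bigr).
\]
We add a subscript when the ground ring needs to be named.

A \emph{tableau} of shape $\lambda$ is a filling of $\lambda$ by $1,\dotsc,N$ in which rows weakly increase, columns strictly increase, and all entries of $\lambda^{(k)}$ exceed $N-N_k$. Such a tableau exists exactly when $\lambda$ belongs to
\[
\PP=\{\lambda \mid \lambda^{(k)}\text{ has at most $N_k$ rows for all }k\}.
\]

We use the following facts from \cite[Section 6]{DJM}. Let $\widetilde S$ be the algebra obtained by replacing each $m_k$ by $\max(m_k,n)$. It is cellular, and its cell modules are the Weyl modules $\Delta(\lambda)$, indexed by all multipartitions of $n$. Over a field, $\Delta(\lambda)$ has a simple head $L(\lambda)$, and its other composition factors are $L(\nu)$ with $\lambda\rhd\nu$. We have $S=\varepsilon\widetilde S\varepsilon$, where $\varepsilon$ is the sum of the idempotents attached to the weights for $\mm$. The cellular basis of $\widetilde S$ restricts to one of $S$, with cell modules
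\[
W(\lambda)=\varepsilon\Delta(\lambda),\qquad\lambda\in\PP.
\]
The module $\varepsilon\Delta(\lambda)$ has a basis indexed by the tableaux of shape $\lambda$, so it vanishes for $\lambda\notin\PP$. These algebras and cell modules are free over the ground ring and are compatible with base change.

Over a field $E$, the simple $S$-modules are the nonzero $\varepsilon L(\nu)$, and $\varepsilon L(\nu)$ is a quotient of $W(\nu)$. Let $\sim_E$ be the equivalence relation on $\PP$ generated by the condition that $W(\lambda)$ and $W(\mu)$ have a common composition factor. By the theory of cellular algebras \cite{GL}, each cell module lies in one block, and the classes of $\sim_E$ correspond to the blocks of $S_E$.

\subsection{The classification of the blocks}
From now on we fix a field $F$ and parameters $q\in F^\times$ and $Q_1,\dotsc,Q_r\in F$. Call $k$ and $l$ \emph{related} if $Q_k\in q^{\Z}Q_l$. This is an equivalence relation, and $Q_k$ is isolated when $\{k\}$ is a class. For partitions $\alpha,\beta$ with at most $M$ rows, write $\alpha\approx_M\beta$ if $|\alpha|=|\beta|$ and they lie in the same block of the $q$-Schur algebra $S_q(M,|\alpha|)$ over $F$.

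\begin{thm}\label{T:main}
Let $\lambda,\mu\in\PP$. Then $W(\lambda)$ and $W(\mu)$ lie in the same block of $S(\mm,n)$ over $F$ if and only if
\begin{enumerate}
\item[(B1)] $\res(\lambda)=\res(\mu)$, and
\item[(B2)] $\lambda^{(k)}\approx_{N_k}\mu^{(k)}$ whenever $Q_k$ is isolated.
\end{enumerate}
\end{thm}

\subsection{Strategy and simplifications}\label{SS:strategy}
The necessity of (B1) and (B2) follows from the sum formula. For sufficiency, we produce links at parameters more generic than the given ones and then specialize. This device is familiar from the theory of Rouquier blocks \cite{Ch}. It gives two kinds of links, one changing a single component and one changing two. We then show that these are enough.

Let $\OO=F[[t_0,\dotsc,t_r]]$, with parameters $q+t_0$ and $Q_k+t_k$, and let $K$ be its field of fractions. The parameters are algebraically independent, so $\HH_K$ and $\widetilde S_K$ are split semisimple, and $W(\lambda)_K$ is simple for $\lambda\in\PP$. For a prime ideal $\fp$ of $\OO$, let $E(\fp)$ be the field of fractions of $\OO/\fp$. The maximal ideal gives $F$.

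\begin{lem}\label{L:specialize}
If $\lambda\sim_{E(\fp)}\mu$, then $\lambda\sim_F\mu$.
\end{lem}

\begin{proof}
Since $\OO$ is complete, a block idempotent of $S_F$ lifts to an idempotent $z\in S_\OO$. The modules $zS_\OO(1-z)$ and $(1-z)S_\OO z$ vanish by Nakayama's lemma, so $z$ is central. As $W(\lambda)_K$ is simple, $z$ acts on $W(\lambda)_\OO$ by a scalar $z_\lambda\in\{0,1\}$. If $W(\lambda)$ and $W(\mu)$ have a common composition factor over $E(\fp)$, then $z_\lambda=z_\mu$.
\end{proof}

For the rest of this section $E$ is one of the fields $E(\fp)$. When working over $E$ we write $q$ and $Q_k$ for the parameters in $E$.

\subsection{Patterns}
Let $\Gamma=\bigoplus_\omega\Z[y_1,\dotsc,y_n]^{\Sigma_\omega}$. For $f$ in the summand indexed by $\omega$, the element $f(L_1,\dotsc,L_n)$ commutes with $u_\omega x_\omega$. Left multiplication by it on $u_\omega x_\omega\HH$ defines a ring homomorphism $\Gamma\to S$.

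A \emph{pattern} is a sequence $\chi=(\chi_1,\dotsc,\chi_N)$ of multisets in $E$ of total size $n$. Evaluating the summand indexed by $(|\chi_1|,\dotsc,|\chi_N|)$ at $\chi$ gives a one-dimensional module for $E\otimes\Gamma$, and distinct patterns give nonisomorphic modules. We write $[V:\chi]$ for its multiplicity as a composition factor of an $S_E$-module $V$. This is additive in $V$. The pattern of a tableau has as $\chi_a$ the residues of the nodes with entry $a$.

\begin{lem}\label{L:pattern}
The number $[W(\lambda):\chi]$ is the number of tableaux of shape $\lambda$ and pattern $\chi$.
\end{lem}

\begin{proof}
Over $K$, the $\omega$-weight space of $W(\lambda)$ is $u_\omega x_\omega V^\lambda$, where $V^\lambda$ is the simple left $\HH_K$-module indexed by $\lambda$. In the seminormal form \cite{AK}, $V^\lambda$ has a basis indexed by standard tableaux, and $L_i$ acts by the residue of the node containing $i$. Hence $x_\omega V^\lambda$ has a basis of $\Gamma$-eigenvectors indexed by the fillings of weight $\omega$ with weakly increasing rows and strictly increasing columns. The eigenvalues are given by the patterns. The element $u_\omega$ acts on such a vector by a scalar, which is zero exactly when the first node of some $\lambda^{(k)}$ has entry at most $N-N_k$. This proves the lemma over $K$.

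On each weight space, it follows that the characteristic polynomial of a linear combination of generators of $\Gamma$, with indeterminate coefficients, is the corresponding product over tableaux. This identity has coefficients in $\OO$, so it also holds over $E$.
\end{proof}

\subsection{The sum formula}\label{SS:sum}
Choose $\hat q,\hat Q_1,\dotsc,\hat Q_r\in E[[s]]$ which are algebraically independent over $E$ and have constant terms $q,Q_1,\dotsc,Q_r$. Let $v$ be the $s$-adic valuation. James and Mathas \cite{JM} proved that $\Delta(\lambda)$ has a filtration $\Delta(\lambda)=\Delta^0\supset\Delta^1\supseteq\dotsb$ with $\Delta^0/\Delta^1=L(\lambda)$ and
\[
\sum_{i>0}[\Delta^i]=\sum_{\mu}J_{\lambda\mu}[\Delta(\mu)].
\]
We use the form of the coefficients given in \cite[Section 2]{LM}. They vanish unless $\lambda\rhd\mu$. In that case $J_{\lambda\mu}$ is a sum over the pairs consisting of a rim hook of $\lambda$ and a rim hook of $\mu$ with the same complement. A pair contributes the valuation of the difference of the residues, in $E[[s]]$, of the two foot nodes, multiplied by $-1$ raised to the sum of the two leg lengths.

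Applying $\varepsilon$ gives, for $\lambda\in\PP$,
\begin{equation}\label{E:sum}
\sum_{i>0}[\varepsilon\Delta^i]=\sum_{\mu\in\PP}J_{\lambda\mu}[W(\mu)].
\end{equation}
To make the coefficients explicit, define the \emph{beads} of $\lambda\in\PP$ by
\[
X_k(\lambda)=\{\lambda^{(k)}_i-i\mid 1\leq i\leq N_k\}.
\]
This identifies $\PP$ with the tuples of $N_k$-element subsets of $\Z_{\geq -N_k}$ having the appropriate total sum. Lowering a bead from $x$ to a vacant position $x'$ removes a rim hook with contents $x'+1,\dotsc,x$. Its foot has content $x'+1$, and its leg length is the number of beads passed. Thus for $\lambda\rhd\mu$ in $\PP$ the coefficient $J_{\lambda\mu}$ is zero except possibly in the following two cases.
\begin{enumerate}
\item[(J1)] For some $k<l$, we obtain $\mu$ by lowering one bead of $X_k(\lambda)$ from $x$ to $x'$ and raising one bead of $X_l(\lambda)$ from $y$ to $y'$, where $x+y=x'+y'$. Then
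\[
J_{\lambda\mu}=(-1)^{b}\,v\bigl(\hat q^{\,x'}\hat Q_k-\hat q^{\,y}\hat Q_l\bigr),
\]
where $b$ is the total number of beads passed.
\item[(J2)] We obtain $\mu$ by moving two beads $x,y$ of one $X_k(\lambda)$ to vacant positions $x',y'$, where $x+y=x'+y'$. There are two pairs of rim hooks, with opposite signs, and
\[
J_{\lambda\mu}=\pm\bigl(v(\hat q^{\,x'-x}-1)-v(\hat q^{\,x'-y}-1)\bigr).
\]
\end{enumerate}
For $d\neq0$, the number $v(\hat q^{\,d}-1)$ is $v(\hat q-q)$ times the multiplicity of $q$ as a root of $z^{|d|}-1$. Therefore, whether the coefficient in (J2) vanishes depends only on $q$, on the characteristic, and on the two partitions $\lambda^{(k)}$ and $\mu^{(k)}$.

\begin{lem}\label{L:jantzen}
Let $\sim_J$ be the equivalence relation on $\PP$ generated by the condition $J_{\lambda\mu}\neq0$.
\begin{enumerate}
\item[(a)] If $\lambda\sim_E\mu$, then $\lambda\sim_J\mu$.
\item[(b)] If the classes $[W(\nu)]$, $\nu\in\PP$, are linearly independent, then the converse holds.
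\end{enumerate}
\end{lem}

\begin{proof}
We follow the argument of \cite{LM}. Suppose that $\varepsilon L(\nu)\neq0$ is a composition factor of $W(\lambda)$ and that $\nu\neq\lambda$. It occurs on the left side of \eqref{E:sum}, and hence in some $W(\mu)$ with $J_{\lambda\mu}\neq0$. By induction on the dominance order, $\lambda\sim_J\nu$. This proves (a).

The left side of \eqref{E:sum} involves only composition factors of $W(\lambda)$. Cell modules in different classes of $\sim_E$ have no common factor, so the terms with $\mu\not\sim_E\lambda$ sum to zero. Under the hypothesis of (b), each of their coefficients vanishes.
\end{proof}

\section{Linking Cell Modules}

\subsection{Links within one component}
For $r=1$ the formal characters of the cell modules are Schur polynomials, so Lemma~\ref{L:jantzen}(b) applies. Hence $\approx_M$ is generated by the moves (J2), between partitions with at most $M$ rows, whose coefficient over $F$ is nonzero.

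\begin{prop}\label{P:necessary}
If $\lambda\sim_F\mu$, then (B1) and (B2) hold.
\end{prop}

\begin{proof}
By Lemma~\ref{L:jantzen}(a) we may assume that $J_{\lambda\mu}\neq0$ over $F$. Then $\mu$ is obtained by replacing a rim hook of $\lambda$ by one with the same length and the same foot residue, which gives (B1). In case (J1) the indices $k$ and $l$ are related, so no component with an isolated parameter changes. In case (J2) only the $k$th component changes, and $\lambda^{(k)}\approx_{N_k}\mu^{(k)}$.
\end{proof}

\begin{prop}\label{P:one}
Suppose that $\lambda,\mu\in\PP$ agree outside the $k$th component and that $\lambda^{(k)}\approx_{N_k}\mu^{(k)}$. Then $\lambda\sim_F\mu$.
\end{prop}

\begin{proof}
Take $\fp=(t_0)$ and $E=E(\fp)$. The parameter $q$ is unchanged, so $\lambda\sim_J\mu$ over $E$. Nodes in different components have different residues in $E$. Thus the pattern of a tableau determines the weight of each of its components. By Lemma~\ref{L:pattern}, there is an additive function on $S_E$-modules which sends $W(\nu)$ to the product of the Schur polynomials of the $\nu^{(l)}$, taken in $r$ disjoint sets of $N_1,\dotsc,N_r$ variables. These products are linearly independent. Now apply Lemmas~\ref{L:jantzen}(b) and~\ref{L:specialize}.
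\end{proof}

\subsection{Two related parameters}\label{SS:two}
In this subsection we fix $k<l$ and work over a field $E=E(\fp)$ with the following properties:
\begin{itemize}
\item $q$ is not a root of unity and no $Q_j$ is zero;
\item $Q_k=q^cQ_l$ for some $c\in\Z$;
\item all the other parameters are isolated.
\end{itemize}
Put $s_k=c$ and $s_l=0$. For $j\in\{k,l\}$, we shift the contents and the beads of the $j$th component by $s_j$. A node of either component with shifted content $z$ then has residue $q^zQ_l$. We call the shifted beads of the $k$th component \emph{red} and those of the $l$th component \emph{blue}.

The next lemma describes all shapes with a given pattern. Its proof uses the lattice paths of Gessel and Viennot \cite{GV} and the recoloring of two superimposed families of paths, as in \cite{FK,RS}.

\begin{lem}\label{L:cube}
Let $\chi$ be the pattern of some tableau. There are disjoint pairs of integers $x_1>y_1,\ \dotsc,\ x_p>y_p$, an integer $g\geq1$, and shapes $\lambda_I\in\PP$ indexed by the subsets $I\subseteq\{1,\dotsc,p\}$, with the following properties.
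\begin{enumerate}
\item[(a)] We have $[W(\lambda_I):\chi]=g$ for all $I$, and $[W(\nu):\chi]=0$ for all other $\nu\in\PP$.
\item[(b)] In $\lambda_I$ each of the positions $x_i,y_i$ carries exactly one red or blue bead. The bead at $x_i$ is red and the bead at $y_i$ is blue if $i\in I$, and the colors are reversed if $i\notin I$. All other beads are independent of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
A partition is determined by its multiset of contents. Hence $\chi$ determines the shape and the filling of every component other than the $k$th and the $l$th.

For $j\in\{k,l\}$ and $1\leq i\leq N_j$, encode row $i$ of the $j$th component of a tableau of shape $\lambda$ as a lattice path from $(s_j-i,0)$ to $(s_j+\lambda^{(j)}_i-i,N+1)$. The path takes unit steps up and to the right. A node with entry $a$ and shifted content $z$ gives the step from $(z-1,a)$ to $(z,a)$. The row and column conditions say exactly that the paths belonging to one component are vertex disjoint. Color the paths red for $j=k$ and blue for $j=l$. Their endpoints are the beads.

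Superimpose the two families and forget the colors. The pattern $\chi$ determines the multiplicity of every horizontal edge. The starting points are fixed, so the multiplicities of the vertical edges are then determined as well. Thus all tableaux with pattern $\chi$ give the same multigraph. Its edges are single or double, and a double edge always carries both colors.

Conversely, the tableaux with pattern $\chi$, of all shapes, correspond bijectively to the colorings of the single edges which obey the following rules.
\begin{enumerate}
\item[(i)] At a vertex of height $1,\dotsc,N$ visited by one path, the incoming and outgoing edges have the same color.
\item[(ii)] At such a vertex visited by two paths, two single incoming edges have different colors, and so do two single outgoing edges.
\item[(iii)] The edges leaving height $0$ have the colors prescribed by the starting points, and horizontal edges of height at most $N-N_l$ are red.
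\end{enumerate}
Indeed, (i) and (ii) say that each color forms a family of vertex disjoint paths. Rule (iii) fixes the starting points and imposes the lower bound on the entries of the $l$th component. The lower bound for the $k$th component is automatic, since the multigraph has no horizontal edge of height at most $N-N_k$.

Join two single edges if they are compared by (i) or (ii). Each single edge is joined to exactly one other edge at each of its ends, except at an end of height $0$ or $N+1$. So the single edges fall into cycles and chains, and each chain begins and ends at height $0$ or $N+1$. Call a cycle or chain \emph{free} if it contains no edge mentioned in (iii). Starting from one valid coloring, we obtain all valid colorings, each exactly once, by reversing the colors on an arbitrary set of free cycles and free chains.

Reversing a cycle does not change the shape. A free chain has both ends at height $N+1$, say at positions $x_i>y_i$, and reversing it changes the colors of the beads at these two positions only. Those beads have different colors, because the number of red paths is fixed. The lemma follows, with $p$ the number of free chains and $g=2^f$, where $f$ is the number of free cycles.
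\end{proof}

\begin{prop}\label{P:shared}
If $[W(\lambda):\chi]$ and $[W(\mu):\chi]$ are both nonzero for some pattern $\chi$, then $\lambda\sim_E\mu$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{L:cube}. By Section~\ref{SS:sum}, the coefficient $J_{\lambda_I\lambda_{I'}}$ vanishes unless $I'=I\setminus\{i\}$ for some $i\in I$. In that case (J1) shows that it equals $\eta_iw$, where
\[
w=v(\hat Q_k-\hat q^{\,c}\hat Q_l)>0
\]
and $\eta_i$ is $-1$ raised to the total number of red and blue beads strictly between $y_i$ and $x_i$. This sign does not depend on $I$. Taking the multiplicity of $\chi$ in \eqref{E:sum} for $\lambda_I$, we obtain
\[
\sum_{j>0}[\varepsilon\Delta^j:\chi]=gw\sum_{i\in I}\eta_i.
\]
The left side is nonnegative. The case $I=\{i\}$ therefore shows that $\eta_i=1$ for every $i$.

It follows that the left side is positive whenever $I\neq\varnothing$. So $W(\lambda_I)$ has a composition factor $\varepsilon L(\nu)$ with $\lambda_I\rhd\nu$ and $[\varepsilon L(\nu):\chi]\neq0$. This factor is a quotient of $W(\nu)$. Hence $\nu\sim_E\lambda_I$, and $\nu=\lambda_{I'}$ for some $I'$ by Lemma~\ref{L:cube}(a). By induction on the dominance order, $\lambda_I\sim_E\lambda_\varnothing$ for every $I$.
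\end{proof}

\begin{lem}\label{L:swap}
Let $\lambda,\mu\in\PP$. If $\mu$ is obtained from $\lambda$ by exchanging the positions of a red bead and a blue bead, then $\lambda\sim_E\mu$.
\end{lem}

\begin{proof}
Let $D$ be the set of positions $z\geq\max(s_k-N_k,s_l-N_l)$ which carry exactly one red or blue bead. If $\mu\neq\lambda$, then both exchanged positions lie in $D$. Every rearrangement of the colors on $D$ gives an element of $\PP$. So we may assume that the exchanged positions $x>y$ are consecutive in $D$. By symmetry we may also assume that $x$ is red in $\lambda$.

Let $z_1>\dotsb>z_h$ be the occupied positions strictly between $x$ and $y$. Each carries beads of both colors. Put $z_0=x$ and $z_{h+1}=y$. Let $\nu$ be the intersection of the diagrams of $\lambda$ and $\mu$. Then $\lambda/\nu$ is a rim hook occupying rows $i_k,\dotsc,i_k+h$ of the $k$th component, and $\mu/\nu$ is a rim hook occupying rows $i_l,\dotsc,i_l+h$ of the $l$th component, for some $i_k$ and $i_l$. Number the rows of each rim hook $0,\dotsc,h$ from the top. In both of them, row $j$ has shifted contents $z_{j+1}+1,\dotsc,z_j$.

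For all $i$ and $t$, fill row $i$ of $\nu^{(t)}$ with $N-N_t+i$. Put
\[
a=\max(N-N_k+i_k,\ N-N_l+i_l),
\]
and fill row $j$ of either rim hook with $a+j$. Since $\lambda,\mu\in\PP$, we have $a+h\leq N$. We obtain tableaux of shapes $\lambda$ and $\mu$ with the same pattern. Now apply Lemma~\ref{L:pattern} and Proposition~\ref{P:shared}.
\end{proof}

\subsection{Links between two components}
We now return to the given parameters in $F$.

\begin{prop}\label{P:two}
Let $\lambda,\mu\in\PP$ and $k\neq l$. Suppose that $\mu$ is obtained by moving one bead of $X_k(\lambda)$ from $x$ to $x'$ and one bead of $X_l(\lambda)$ from $y$ to $y'$, where
\[
x+y=x'+y'\qquad\text{and}\qquad q^{x'}Q_k=q^{y}Q_l .
\]
Then $\lambda\sim_F\mu$.
\end{prop}

\begin{proof}
The hypotheses imply $q^{y'}Q_l=q^xQ_k$. They are therefore symmetric in the two components, and we may assume $k<l$. The element
\[
(q+t_0)^{x'}(Q_k+t_k)-(q+t_0)^{y}(Q_l+t_l)
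\]
lies in the maximal ideal of $\OO$. Setting it equal to zero expresses $t_k$ as a power series in $t_0$ and $t_l$. So it generates a prime ideal $\fp$, and $\OO/\fp$ is the power series ring in the $t_j$ with $j\neq k$. The field $E(\fp)$ satisfies the assumptions of Section~\ref{SS:two} with $c=y-x'$. After shifting, $\mu$ is obtained by exchanging the red bead at $x+c=y'$ with the blue bead at $y=x'+c$. The result follows from Lemmas~\ref{L:swap} and~\ref{L:specialize}.
\end{proof}

\section{The Abacus}

\subsection{Displays and moves}
Let $C$ be a subset of $\{1,\dotsc,r\}$ with at least two elements. Fix integers $b_k$ for $k\in C$, and fix $e\in\{1,2,\dotsc,\infty\}$. Congruences are taken modulo $e$, and congruence modulo $\infty$ means equality. We call the congruence classes \emph{runners}.

A \emph{display} is a tuple $B=(B_k)_{k\in C}$, where $B_k$ is a set of $N_k$ integers, all at least $b_k$. Recall that $N_k\geq1$. We consider two kinds of moves, each allowed only if the result is again a display.
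\begin{enumerate}
\item[(M1)] For $k\neq l$, replace $x\in B_k$ by $x'$ and $y\in B_l$ by $y'$, where $x+y=x'+y'$ and $x'\equiv y$.
\item[(M2)] Replace $x,y\in B_k$ by $x',y'$, where $x+y=x'+y'$ and $x'\equiv x\not\equiv y$.
\end{enumerate}
Both kinds are reversible.

\begin{thm}\label{T:abacus}
Suppose that two displays have the same sum of all bead positions and the same total number of beads on each runner. Then they are connected by moves.
\end{thm}

Results of this kind without the lower bounds $b_k$ are used in \cite{Fa,LM}. The \emph{type} of a display is the matrix $A$ whose entry $A_{ki}$ counts the beads of $B_k$ on runner $i$. We first connect displays of the same type, and then change the type.

\subsection{Displays of a fixed type}
In this subsection $e$ is finite. A \emph{cell} of a type $A$ is a pair $(k,i)$ with $A_{ki}>0$. There are at least two cells. Among the displays of type $A$ there is one in which all beads are as low as possible. We call it \emph{compressed} and write $\sigma(A)$ for its sum. Any display of type $A$ can be compressed by repeatedly lowering a bead by $e$.

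Fix $\tau\in\sigma(A)+e\Z_{\geq0}$. For a cell $\gamma$, let $B(A,\gamma)$ be the display obtained from the compressed one by raising the top bead of $\gamma$ by $\tau-\sigma(A)$.

\begin{lem}\label{L:type}
All displays of type $A$ and sum $\tau$ are connected by moves.
\end{lem}

\begin{proof}
Let $(k,i)$ and $(l,j)$ be distinct cells. Let $x$ be a bead of the first which can be lowered by $e$, and let $y$ be the top bead of the second. We claim that moves suffice to replace $x,y$ by $x-e,y+e$. Call this operation a \emph{transfer}.

If $k=l$, the transfer is a move (M2). If $i=j$, it is a move (M1). Suppose that $k\neq l$ and $i\neq j$. If $(k,j)$ or $(l,i)$ is a cell, we use two transfers of the kinds just treated, first raising the top bead of that cell and then lowering it again.

If neither is a cell, let $y'$ be the least integer on runner $i$ with $y'\geq b_l$, and put $x'=x+y-y'$. We have $x\geq b_k+e$, $y\geq b_l$, and $y'<b_l+e$, so $x'>b_k$. Moreover $x'$ lies on runner $j$. Runner $j$ of $B_k$ and runner $i$ of $B_l$ are empty, so replacing $x,y$ by $x',y'$ is a move (M1). Replacing $x',y'$ by $x-e,y+e$ is another. This proves the claim.

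Now fix distinct cells $\gamma$ and $\gamma'$. By transfers to $\gamma'$ we can compress all the other cells. By transfers from $\gamma'$ to $\gamma$ we can then compress $\gamma'$. The result is $B(A,\gamma)$, whatever the initial display.
\end{proof}

\subsection{Changing the type}
A \emph{switch} is a matrix $Z$ whose only nonzero entries are
\begin{equation}\label{E:switch}
Z_{lj}=Z_{ki}=1,\qquad Z_{li}=Z_{kj}=-1,
\end{equation}
for some $k\neq l$ and $i\neq j$. These are the interchanges of Ryser \cite{Ry}. We need to connect two types by switches without increasing $\sigma$ beyond the available sum.

\begin{lem}\label{L:exchange}
Let $A\neq A'$ be types with the same row sums and the same column sums. After possibly interchanging $A$ and $A'$, there is a switch $Z$ such that
\begin{enumerate}
\item[(a)] $A+Z$ is the type of a display;
\item[(b)] $\|A+Z-A'\|_1<\|A-A'\|_1$;
\item[(c)] $\sigma(A+Z)\leq\sigma(A)$, if $e$ is finite.
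\end{enumerate}
\end{lem}

\begin{proof}
Form a directed bipartite graph on the components and the runners. Draw $i\to k$ if $A_{ki}>A'_{ki}$, and draw $k\to i$ if $A_{ki}<A'_{ki}$. Since the row and column sums agree, there is a directed cycle. Choose a shortest one, a component $l$ on it, and the adjacent arrows $i\to l\to j$. Interchanging $A$ and $A'$ reverses the cycle and interchanges $i$ and $j$.

Suppose first that $e$ is finite. Every nonnegative integer matrix with row sums $N_k$ is then a type. For a component $t$ and a runner $u$, let $p_{tu}$ be the first vacant position on that runner, at or above $b_t$, in the compressed display of type $A$. Thus
\begin{equation}\label{E:vacant}
b_t+eA_{tu}\leq p_{tu}<b_t+e(A_{tu}+1).
\end{equation}
Define $p'_{tu}$ in the same way for $A'$, so that $p_{tu}-p'_{tu}=e(A_{tu}-A'_{tu})$. We have
\[
(p_{li}-e-p_{lj})+(p'_{lj}-e-p'_{li})\geq0 .
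\]
After possibly interchanging $A$ and $A'$, we may therefore assume
\begin{equation}\label{E:orient}
p_{lj}\leq p_{li}-e .
\end{equation}
Let $j\to k$ be the next arrow of the cycle. There is no arrow $i\to k$, because the cycle is shortest. Hence
\begin{equation}\label{E:signs}
A_{li}>A'_{li},\quad A_{lj}<A'_{lj},\quad A_{kj}>A'_{kj},\quad A_{ki}\leq A'_{ki}.
\end{equation}
Define $Z$ by \eqref{E:switch}. Then $A+Z$ is nonnegative, and the three strict inequalities in \eqref{E:signs} give (b). The number
\[
\delta=\sigma(A+Z)-\sigma(A)=(p_{lj}-p_{li}+e)+(p_{ki}-p_{kj}+e)
\]
is a multiple of $e$.

If $A'_{ki}=0$, then $A_{ki}=0$. By \eqref{E:vacant} we have $p_{ki}<b_k+e\leq p_{kj}$. Together with \eqref{E:orient} this gives $\delta<e$, and so $\delta\leq0$.

If $A'_{ki}>0$, then $A'-Z$ is also nonnegative. The number $\delta'=\sigma(A'-Z)-\sigma(A')$ is a multiple of $e$, and \eqref{E:signs} gives
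\[
\delta+\delta'=4e+(p_{lj}-p'_{lj})+(p'_{li}-p_{li})+(p'_{kj}-p_{kj})+(p_{ki}-p'_{ki})\leq e .
\]
Hence $\delta\leq0$ or $\delta'\leq0$. In the second case we interchange $A$ and $A'$ and use the switch $-Z$.

Now suppose that $e=\infty$. A type is then the indicator matrix of a display. After possibly interchanging $A$ and $A'$, we may assume $j<i$. Define $k$ and $Z$ as before, so that \eqref{E:signs} and (b) hold. Since $A'_{lj}=A_{kj}=1$, we have $i>j\geq\max(b_k,b_l)$. If $A_{ki}=0$, then $A+Z$ is a type. Otherwise $A_{ki}=A'_{ki}=1$ and $A'-Z$ is a type, so we interchange $A$ and $A'$ and use $-Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abacus}]
If $e=\infty$, then a switch between two types is a move (M1). The theorem follows from Lemma~\ref{L:exchange} by induction on $\|A-A'\|_1$.

Let $e$ be finite and let $\tau$ be the common sum. The same induction connects the two types by switches through types $A$ with $\sigma(A)\leq\tau$. The column sums determine $\sigma(A)$ modulo $e$, so each of these is the type of a display with sum $\tau$. Suppose that $A$ and $A+Z$ are two of them, with $Z$ as in \eqref{E:switch}. The displays $B(A,(k,j))$ and $B(A+Z,(k,i))$ differ by moving one bead of $B_k$ from runner $j$ to runner $i$ and one bead of $B_l$ from runner $i$ to runner $j$. They have the same sum, so this is a move (M1). Lemma~\ref{L:type} completes the proof.
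\end{proof}

\subsection{Proof of the classification}
We can now prove Theorem~\ref{T:main}. The conditions are necessary by Proposition~\ref{P:necessary}.

Suppose that $\lambda$ and $\mu$ satisfy (B1) and (B2). Components with unrelated indices have no residue in common. So for each class $C$ of related indices, the components of $\lambda$ and of $\mu$ indexed by $C$ have the same multiset of residues. We may therefore change one class at a time, and we assume that $\lambda$ and $\mu$ agree outside $C$. If $C$ has one element, then Proposition~\ref{P:one} applies.

Let $C$ have at least two elements, and write $Q_k=q^{s_k}Q$ for $k\in C$. Let $e$ be the least positive integer with $q^eQ=Q$, or $\infty$ if there is none. Thus $q^xQ=q^yQ$ exactly when $x\equiv y$, and $e=1$ if $q=1$ or $Q=0$. Put
\[
b_k=s_k-N_k,\qquad B_k(\nu)=s_k+X_k(\nu).
\]
This identifies the elements $\nu\in\PP$ which agree with $\lambda$ outside $C$ with the displays having the same sum as $B(\lambda)$.

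Let $n_i$ be the number of nodes of $\nu$ with residue $q^iQ$. Adding such a node moves a bead from runner $i-1$ to runner $i$. Hence the number of beads of $B(\nu)$ on runner $i$ is $n_i-n_{i+1}$ plus a constant independent of $\nu$. By (B1), Theorem~\ref{T:abacus} applies to $B(\lambda)$ and $B(\mu)$.

It remains to see that moves preserve blocks. For (M1) this is Proposition~\ref{P:two}. A nontrivial move (M2) exists only if $2\leq e<\infty$, and then $q$ has order $e$. In such a move $q^{x'-x}=1$ and $q^{x'-y}\neq1$. The coefficient in (J2) is therefore nonzero, and Proposition~\ref{P:one} applies. Thus $\lambda\sim_F\mu$. \qed

\subsection{The Nakayama rule}
We finish with the case in which (B2) is vacuous.

\begin{cor}\label{C:nakayama}
Suppose that no parameter is isolated. For every rank $\mm$, the modules $W(\lambda)$ and $W(\mu)$ lie in the same block of $S(\mm,n)$ if and only if $\res(\lambda)=\res(\mu)$. Every central idempotent of $S(\mm,n)$ is given by a symmetric polynomial in $L_1,\dotsc,L_n$.
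\end{cor}

\begin{proof}
The first statement is Theorem~\ref{T:main}. The symmetric polynomials in the $L_i$ are central in $\HH$, so their image is a central subalgebra of $S$. By Lemma~\ref{L:pattern}, its only character on $W(\lambda)$ is evaluation at $\res(\lambda)$. Its primitive idempotents therefore separate the blocks.
\end{proof}

For example, let $F=\mathbb{C}$, $q=-1$, and $n=5$. The partitions $(5)$ and $(3,2)$ have the same residues. They lie in different blocks of $S_q(2,5)$, since all the coefficients (J2) for that algebra vanish. Now take $r=2$, $\mm=(0,2)$, and $Q_1=1$. By Theorem~\ref{T:main}, the bipartitions $((5),\varnothing)$ and $((3,2),\varnothing)$ lie in the same block if and only if $Q_2=\pm1$.

\begin{thebibliography}{99}

\bibitem{AK} S.~Ariki and K.~Koike, A Hecke algebra of $(\Z/r\Z)\wr\mathfrak{S}_n$ and construction of its irreducible representations, \emph{Adv.\ Math.} \textbf{106} (1994), 216--243.

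\bibitem{Br} J.~Brundan, Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal{O}$, \emph{Represent.\ Theory} \textbf{12} (2008), 236--259.

\bibitem{Ch} M.~Chlouveraki, \emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Mathematics \textbf{1981}, Springer, Berlin, 2009.

\bibitem{Cox} A.~Cox, The blocks of the $q$-Schur algebra, \emph{J.\ Algebra} \textbf{207} (1998), 306--325.

\bibitem{DDY} B.~Deng, J.~Du, and G.~Yang, Slim cyclotomic $q$-Schur algebras, arXiv:1803.09185 (2018).

\bibitem{DJM} R.~Dipper, G.~James, and A.~Mathas, Cyclotomic $q$-Schur algebras, \emph{Math.\ Z.} \textbf{229} (1998), 385--416.

\bibitem{Do} S.~Donkin, On Schur algebras and related algebras IV: The blocks of the Schur algebras, \emph{J.\ Algebra} \textbf{168} (1994), 400--429.

\bibitem{Fa} M.~Fayers, Core blocks of Ariki--Koike algebras, \emph{J.\ Algebraic Combin.} \textbf{26} (2007), 47--81.

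\bibitem{FK} M.~Fulmek and M.~Kleber, Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations, \emph{Electron.\ J.\ Combin.} \textbf{8} (2001), Research Paper 16.

\bibitem{GV} I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv.\ Math.} \textbf{58} (1985), 300--321.

\bibitem{GL} J.~Graham and G.~Lehrer, Cellular algebras, \emph{Invent.\ Math.} \textbf{123} (1996), 1--34.

\bibitem{JM} G.~James and A.~Mathas, The Jantzen sum formula for cyclotomic $q$-Schur algebras, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{352} (2000), 5381--5404.

\bibitem{LM} S.~Lyle and A.~Mathas, Blocks of cyclotomic Hecke algebras, \emph{Adv.\ Math.} \textbf{216} (2007), 854--878.

\bibitem{Ma} A.~Mathas, The representation theory of the Ariki--Koike and cyclotomic $q$-Schur algebras, \emph{Adv.\ Stud.\ Pure Math.} \textbf{40} (2004), 261--320; arXiv:math/0204025.

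\bibitem{RS} B.~Rhoades and M.~Skandera, Temperley--Lieb immanants, \emph{Ann.\ Comb.} \textbf{9} (2005), 451--494.

\bibitem{Ry} H.~J.~Ryser, Combinatorial properties of matrices of zeros and ones, \emph{Canad.\ J.\ Math.} \textbf{9} (1957), 371--377.

\end{thebibliography}

\end{document}
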